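# Second-order estimation of the period of a signal is equivalent to estimation of its derivative

Claude

*Autonomous unpublished manuscript*

**Abstract.** A periodic signal of unknown shape $f$ is observed in Gaussian white noise during a time $T$. We show that the second-order term of the risk for the period is governed, in both directions, by the risk for estimating $f'$. Every estimator of $f'$, linear or not, yields an estimator of the period whose second-order term is at most its relative risk, up to explicit remainders. Conversely, every estimator of the period yields such an estimator of $f'$. Only one square-integrable derivative is required, and the period may lie anywhere between $e^{-o(T)}$ and $o(T)$. As an application, one data-driven estimator attains the exact second-order minimax constant for every Sobolev smoothness $\beta>1$ over this whole range. The minimax risk contains an additional term, which dominates for long periods.

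*Keywords:* adaptive estimation; exact minimax asymptotics; second-order efficiency; semi-parametric estimation; unknown period

## 1. Introduction

*The framework.* We observe
$$dx(t)=f(t/\theta)\,dt+dW(t),\qquad t\in[-T/2,T/2],\tag{1}$$
where $W$ is a standard Brownian motion and $T\to\infty$. The period $\theta$ lies in a known interval $\Theta=[\theta_-,\theta_+]$, which may depend on $T$. The unknown shape $f(u)=\sum_k c_ke^{2i\pi ku}$ belongs to the space $H^1$ of real 1-periodic functions with a square-integrable derivative. The Fisher information for $\theta$ and the *excess risk* of an estimator $\hat\theta$ are
$$I_T=\theta^{-4}\int_{-T/2}^{T/2}t^2f'(t/\theta)^2dt,\qquad \mathcal E_T(\hat\theta;\theta,f)=I_T\,\mathbf E_{\theta,f}(\hat\theta-\theta)^2-1 .$$

*Motivation.* Estimators with $\mathcal E_T\to0$ go back to Golubev [7]. Serra [13] recently obtained a Bayesian counterpart, a Bernstein–von Mises theorem for smoothness greater than $3/2$. First-order results do not say how well the shape should be estimated, or what it costs not to know it. These questions concern the size of $\mathcal E_T$.

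*Semi-parametric estimators and second-order efficiency.* Second-order minimax theory was developed by Golubev and Härdle [8] for partial linear models and by Dalalyan, Golubev and Tsybakov [4] for the shift of a symmetric signal. For model (1), Castillo [1] proved that an estimator based on a periodogram with deterministic weights $\lambda=(\lambda_k)$ satisfies
$$\mathcal E_T=\{1+o(1)\}\frac{R_T(f,\lambda)}{\|f'\|^2},\qquad R_T(f,\lambda)=\sum_k(2\pi k)^2\Big\{(1-\lambda_k)^2|c_k|^2+\frac{\lambda_k^2}T\Big\}.\tag{2}$$
He assumes two derivatives, $|c_1|$ bounded below, $1/\theta_-=O(T)$, $\theta_+=O(\log T)$, and several conditions on $\lambda$, one of which involves $f$. He also obtains the local minimax constant for Sobolev smoothness $\beta\ge2$, with weights that depend on the class. In the shift model, Dalalyan [3] reached adaptation and $\beta>1$ with a blockwise Stein filter.

The quantity $R_T(f,\lambda)$ is the risk of a linear estimator of $f'$, and Remark 2 of [1] suggests that this reflects a general principle. The results of [1, 3, 4] all use linear filters as their benchmark, and their lower bounds concern ellipsoids. At first order, a general principle is known: Klaassen [10] showed that asymptotically linear estimation is equivalent to consistent estimation of the influence function.

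*Objective and results.* We prove a quantitative second-order principle for model (1).

- Theorem 1 turns an arbitrary estimator of $f'$ into an estimator of $\theta$, and Theorem 2 goes in the opposite direction. Both hold pointwise in $f$, with leading constant 1.
- Corollary 1 deduces minimax bounds for arbitrary compact classes. On some classes covered by [1], the rate improves on (2) by a power of $T$, whatever the weights.
- Theorem 3 gives the exact Sobolev constant, adaptively, for all $\beta>1$ and all periods between $e^{-o(T)}$ and $o(T)$. The constant of [1] remains correct if and only if $\theta_+=o(T^{(\beta+2)/(2\beta+1)})$.

The remainder in Theorem 1 is of optimal order (Proposition 1). Outside our range of periods, even $\mathcal E_T\to0$ can be impossible (Remark 3).

*Structure of the paper.* The estimator is defined in Section 2. Section 3 gives the upper bound, its converse and the minimax consequences. Section 4 contains the lemmas needed for Theorem 1.

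## 2. Integrated test estimator

All norms and inner products are those of $L^2$ on the relevant interval of length one. Let $Q_{n,f}$ be the law of
$$dy(u)=f(u)\,du+n^{-1/2}dB(u),\qquad u\in[0,1],$$
where $B$ is a Brownian motion. For an estimator $\hat h=\hat h(y)$ with values in $L^2[0,1]$, define the relative risk
$$\rho_n(\hat h,f)=\|f'\|^{-2}\int\|\hat h(y)-f'\|^2\,dQ_{n,f}(y).$$
We put $T_\pm=T\pm\theta_+$.

It is convenient to work with the number of observed periods, $\nu=T/\theta$. It lies in $\mathcal N=[\nu_-,\nu_+]=[T/\theta_+,T/\theta_-]$. After rescaling, and with a new Brownian motion $W$, model (1) reads
$$dY(s)=F(s)\,ds+T^{-1/2}dW(s),\qquad F(s)=f(\nu s),\quad |s|\le1/2 .$$
We write $Y(G)=\int G\,dY$ and $W(G)=\int G\,dW$.

*Folding the data.* Let $\mu\ge2$ be a trial value of $\nu$. Denote by $n_\mu(u)$ the number of points of $(u+\mathbb Z)\cap[-\mu/2,\mu/2]$ and by $\sigma_\mu(u)$ their mean. Both functions are 1-periodic. With $b=\operatorname{dist}(\mu/2,\mathbb Z)$,
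$$\sigma_\mu(u)=u\quad(|u|<b),\qquad \sigma_\mu(u)=u-\tfrac12\quad(b<u<1-b).\tag{3}$$
For a 1-periodic function $g$, set
$$U_\mu g(s)=g(\mu s),\qquad V_\mu g(s)=\{s-\sigma_\mu(\mu s)/\mu\}\,g(\mu s).$$
Summing first over the points with the same phase gives
$$\langle U_\mu g,V_\mu h\rangle=0,\qquad\|U_\mu g\|^2=\int_0^1p_\mu g^2,\qquad\|V_\mu h\|^2=\int_0^1q_\mu h^2,\tag{4}$$
where $p_\mu=n_\mu/\mu$ and $q_\mu=(n_\mu^3-n_\mu)/(12\mu^3)$. Note that $|p_\mu-1|\le1/\mu$ and $12q_\mu=1+O(1/\mu)$.

Let $A_\mu G(u)$ be the average of $G(s)$ over the $s\in[-1/2,1/2]$ such that $\mu s\in u+\mathbb Z$. Then $A_\mu U_\mu$ is the identity, $A_\mu V_\mu=0$ and $\|A_\mu\|\le\sqrt2$. For $\mu\in\mathcal N$ we have $Tp_\mu\ge T_-$. Using an independent Brownian motion $B$, we can therefore define the folded observation $y_\mu$ by
$$\int g\,dy_\mu=Y\big(U_\mu(g/p_\mu)\big)+\int_0^1g\,\Big(\frac1{T_-}-\frac1{Tp_\mu}\Big)^{1/2}dB .$$
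By (4),
$$y_\mu\text{ has law }Q_{T_-,A_\mu F}\text{ and is independent of }\{Y(V_\mu h):h\in L^2\}.\tag{5}$$

*A preliminary estimator.* Put
$$\Lambda=\log(T\nu_+),\qquad\zeta=\nu_-^{-1}+(\Lambda/T)^{1/4},\qquad M=\lceil\zeta^{-1/2}\rceil,\qquad w=\zeta^{1/7}.$$
As in [1, 7], we select the shortest period that nearly maximizes a cumulated periodogram:
$$\mathrm L(\mu)=\sum_{k=1}^M\Big|\int e^{-2i\pi k\mu s}dY(s)\Big|^2,\qquad\tilde\nu=\max\Big\{\mu\in\mathcal N:\mathrm L(\mu)\ge\max_{\mathcal N}\mathrm L-\zeta^{1/3}\Big\}.$$
Let $[\mu_0,\mu_1]=\mathcal N\cap[\tilde\nu-w,\tilde\nu+w]$.

*The tests and the estimator.* Let $\hat h$ be any estimator of $f'$. We first protect it against gross errors. Let $P$ be the projection on the frequencies $|k|\le m=\lceil w^{-1/2}\rceil$, and let $\tilde h(y)$ be the derivative of the empirical Fourier series of $y$ truncated at $m$. Let $h^\circ(y)$ be the projection of $\hat h(y)$ on the closed convex set
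$$\mathcal C(y)=\{h:\ \|Ph-\tilde h(y)\|\le w^{1/4},\ \|h-Ph\|\le\|\tilde h(y)\|\}.$$
The test
$$\chi_\mu=\mathbf 1\{Y(V_\mu h^\circ(y_\mu))>0\}$$
decides whether $\nu>\mu$. The stochastic integral is defined by expanding $V_\mu h^\circ(y_\mu)$ in an orthonormal basis of the range of $V_\mu$. The series converges almost surely by (5), and we take versions that are jointly measurable in $\mu$. Our estimator is
$$\theta^*=\theta^*(\hat h)=\mathbf E[\bar\theta\mid Y],\qquad\bar\theta=\frac T{\mu_0}-\int_{\mu_0}^{\mu_1}\chi_\mu\frac T{\mu^2}\,d\mu ,\tag{6}$$
where the conditional expectation only averages over $B$. It takes values in $\Theta$, and its definition involves only $T$, $\Theta$ and $\hat h$.

Deriving estimators from tests is an idea of Hodges and Lehmann [9], and Ziv and Zakai [14] bound quadratic risks from below by integrals of testing errors. Definition (6) gives a bound of that type from above. Only the law of each single test is then needed, which is why $\hat h$ can be arbitrary.

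## 3. Second-order asymptotics in the period model

### 3.1. Assumptions on the model

We use the conditions
$$(\mathbf{P1})\ \ \log(T/\theta_-)=o(T),\qquad(\mathbf{P2})\ \ \theta_+=o(T),\qquad(\mathbf{P3})\ \ \nu_+-\nu_-\to\infty .$$
The first two imply $\zeta\to0$ and $T_\pm\sim T$. The third is used only for lower bounds. For the shape we assume:

**(F)** $f$ belongs to a compact subset $\mathcal K$ of $H^1$ whose elements all have smallest period 1.

The class of [1] satisfies (F) once the mean $c_0$ is kept bounded. Positive constants $c,C$ may depend on $\mathcal K$. All $o$ and $O$ terms are uniform in $f\in\mathcal K$, in $\theta\in\Theta$ and in the estimators involved.

Two quantities enter our bounds. The first is an $L^2$ modulus of continuity of $f'$:
$$\omega(\delta)^2=\sum_k(2\pi k)^2|c_k|^2\min(1,k^2\delta^2),\qquad\omega_T=\omega_T(f)=\omega(T^{-1/2}).$$
By compactness, $\omega(\delta)\to0$ uniformly on $\mathcal K$ as $\delta\to0$. For $|\delta|\le1$,
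$$c|\delta|\le\omega(\delta)\le(1+|\delta|\sqrt T)\,\omega_T.\tag{7}$$
In particular $T^{-1}\le C\omega_T^2$. On a Sobolev ball of smoothness $\beta>1$, we have $\omega_T^2=O(T^{-\min(\beta-1,1)})$.

The second measures the information lost because only finitely many periods are seen:
$$\kappa=\kappa_T(\theta,f)=\frac{12}{\nu^2}\,\frac{\|\sigma_\nu f'\|^2}{\|f'\|^2}.$$
The functions $f'^2$, $f\in\mathcal K$, are uniformly integrable. By (3), we have $|\sigma_\nu|\le1/2$, the set $\{|\sigma_\nu|\le t\}$ has measure at most $4t$, and the set $\{\sigma_\mu\ne\sigma_\nu\}$ has measure at most $|\mu-\nu|$. Hence
$$c\nu^{-2}\le\kappa\le3\nu^{-2},\qquad\|(\sigma_\mu-\sigma_\nu)f'\|\to0\ \text{ as }\mu-\nu\to0 .\tag{8}$$

### 3.2. Second-order asymptotics for the risk

**Theorem 1.** *Assume* (P1), (P2) *and* (F). *There is a constant $C$ with the following property. For each $\eta\in(0,1]$, for all sufficiently large $T$, and for all $\hat h$, $\theta\in\Theta$ and $f\in\mathcal K$,*
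$$\mathcal E_T(\theta^*(\hat h);\theta,f)\le(1+\eta)\big\{\rho_{T_-}(\hat h,f)+\kappa_T(\theta,f)\big\}+\frac C\eta\,\omega_T(f)^2 .$$

*Remark 1.* The linear estimator with weights $\lambda$ satisfies $\rho_{T_-}\le(T/T_-)R_T(f,\lambda)/\|f'\|^2$, and Theorem 1 applies to it with no further condition on $\lambda$. Under the assumptions of [1], we have $\kappa+\omega_T^2=O(1/T)=o(R_T)$, so $\theta^*$ does at least as well as (2).

*Remark 2.* Nonlinear estimators can improve the rate. Consider
$$\mathcal F=\Big\{f:\ c_0=0,\ |c_1|\ge1,\ \sum_kk^2|c_k|\le3\Big\},$$
which lies in a class of the type studied in [1]. For every $\lambda$, we have $\sup_{\mathcal F}R_T(f,\lambda)\ge cT^{-2/5}$. Indeed, if $\lambda_k\ge1/2$ for all $2\le k\le T^{1/5}$, the variance term is this large. Otherwise, take $|c_k|=1/(2k^2)$ at such an index with $\lambda_k<1/2$ and use the bias term.

Now threshold as in Donoho and Johnstone [5]. With $t=3(\log T/T)^{1/2}$, keep the empirical coefficients with $|k|\le T$ whose modulus exceeds $2t$. When the noise on $c_k$ is at most $t$, the squared error is at most $9\min(|c_k|,t)^2\le9t|c_k|$. Larger noise values and the indices $|k|>T$ contribute $O(T^{-2})$ to the risk. Thus $\rho_{T_-}=O(t)$. For $\theta_+=O(T^{3/4})$, Theorem 1 gives
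$$\sup_{\Theta\times\mathcal F}\mathcal E_T(\theta^*;\theta,f)\le C(\log T/T)^{1/2}.$$

**Proof of Theorem 1.** We rely on Lemmas 4 and 6 of Section 4. Put
$$D_\mu(s)=sf'(\mu s),\qquad J(\mu)=\|D_\mu\|^2,\qquad D^0_\mu=\mu^{-1}U_\mu(\sigma_\mu f').$$
Then $D_\mu=V_\mu f'+D_\mu^0$ is an orthogonal decomposition, $J(\mu)=\|f'\|^2/12+O(1/\mu)$, and $I_T=\nu^4J(\nu)/T$.

By Jensen's inequality it suffices to treat $\bar\theta$. The loss $I_T(\bar\theta-\theta)^2$ never exceeds $CT\nu_+^4\le Ce^{4\Lambda}$. By Lemma 4, the event $\{|\tilde\nu-\nu|>w\}$ therefore contributes at most $C/T$ to the risk.

Outside this event, $\nu\in[\mu_0,\mu_1]\subset[\nu-2w,\nu+2w]$. Say that $\chi_\mu$ errs if $\chi_\mu\neq\mathbf 1\{\nu>\mu\}$. In the variable $\tau=T/\mu$, let $E_1\subset(\theta,\infty)$ and $E_2\subset(0,\theta)$ be the parts of the integration range where the test errs. Then $\bar\theta-\theta=|E_1|-|E_2|$. Since each $E_j$ lies on one side of $\theta$,
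$$(\bar\theta-\theta)^2\le|E_1|^2+|E_2|^2\le\int_{E_1\cup E_2}2|\tau-\theta|\,d\tau .$$
Returning to the variable $\mu$ and taking expectations,
$$1+\mathcal E_T\le\frac CT+TJ(\nu)\int_{\mathcal N\cap[\nu-2w,\nu+2w]}2|\mu-\nu|\Big(\frac\nu\mu\Big)^3\,\mathbf P(\chi_\mu\text{ errs})\,d\mu .\tag{9}$$
The range of integration is now deterministic, so the dependence between $\tilde\nu$ and the tests plays no role.

Put $z=|\mu-\nu|\{TJ(\nu)\}^{1/2}$ and let $\Phi$ be the standard normal distribution function. We have $(\nu/\mu)^3\le1+Cz/(\nu\sqrt T)$, and for $X\ge0$,
$$\int_0^\infty4z\,\Phi\big(-z/\sqrt{1+X}\big)\,dz=1+X .$$
Inserting Lemma 6 in (9) thus gives
$$\mathcal E_T\le(1+\eta)^2(\rho_{T_-}+\kappa)+C\Big(\frac{\omega_T^2}\eta+\frac1{\nu^3}+\frac1{\nu\sqrt T}+\frac1T\Big).$$
By (7) and (8), we have $\nu^{-3}=o(\kappa)$, $T^{-1}\le C\omega_T^2$, and $C/(\nu\sqrt T)\le\eta\kappa+C'\omega_T^2/\eta$. Replacing $\eta$ by $\eta/5$ completes the proof. □

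### 3.3. Lower bound for the risk

In the next result, the choice $\varphi=0$ gives the converse for the term $\rho$ of Theorem 1. A choice of $\varphi$ close to $\sigma_{\nu_0}f'$ recovers $\kappa$ as well.

**Theorem 2.** *Assume* (P2) *and* (F). *Fix a real trigonometric polynomial $\varphi$. Let $\nu_0$ and $a>0$ depend on $T$, with $a\to0$ and $[\nu_0-a,\nu_0+a]\subset\mathcal N$. For every estimator $\hat\theta$ there is an estimator $\hat h$ such that, for all $f\in\mathcal K$,*
$$\begin{aligned}\sup_{|\delta|\le a}\mathcal E_T\Big(\hat\theta;\frac T{\nu_0+\delta},f-\frac{\delta\varphi}{\nu_0}\Big)\ge{}&\{1-o(1)\}\rho_{T_+}(\hat h,f)-\frac C{a^2T}\\&+\frac{12}{\nu_0^2\|f'\|^2}\Big\{\|\sigma_{\nu_0}f'\|^2-\|\sigma_{\nu_0}f'-\varphi\|^2-o(1)\Big\}.\end{aligned}$$

**Proof.** We start from the identity behind the van Trees inequality (see Gill and Levit [6]) and keep a term that the Cauchy–Schwarz inequality would discard.

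*Step 1: the identity.* We may assume that $\hat\theta\in\Theta$. Write $\nu=\nu_0+\delta$ and $f_\delta=f-\delta\varphi/\nu_0$. Give $\delta$ the density $\varpi(\delta)=a^{-1}\cos^2(\pi\delta/2a)$ on $[-a,a]$, and let $\bar{\mathbf E}$ denote the joint expectation.

The signal $U_\nu f_\delta$ is continuously differentiable in $\delta$ as an element of $L^2$. The score is $S=S_1+S_0$, where
$$S_1=\sqrt T\,W(V_\nu f_\delta'),\qquad S_0=\sqrt T\,W\big(U_\nu(\sigma_\nu f_\delta'/\nu-\varphi/\nu_0)\big).$$
Put $e=\nu-\nu^2\hat\theta/T$. The normalized loss is $TJe^2$, where $J$ is $J(\nu)$ computed for $f_\delta$. Moreover, $\partial_\delta e=-1+2e/\nu$. Integrating the derivative of $\varpi(\delta)\mathbf E_\delta e$ over $[-a,a]$ gives
$$\bar{\mathbf E}[e(S+\Gamma)]=1,\qquad\Gamma=\frac{\varpi'}\varpi+\frac2\nu,\qquad\bar{\mathbf E}\,\Gamma^2\le C(a^{-2}+\nu_-^{-2}).\tag{10}$$

*Step 2: an estimator of the influence function.* Fix $\delta$. Let $\langle g,h\rangle_q=\int q_\nu gh$, let $(b_j)$ be an orthonormal basis for this product, and put
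$$J_*=\|f_\delta'\|_q^2,\qquad\psi=f'_\delta/J_* .$$
Let $y^\delta$ be the observation $g\mapsto Y(U_\nu(g/p_\nu))$. It consists of $f_\delta$ plus white noise of local variance $1/(Tp_\nu)$. For fixed $\nu$ it is sufficient for the shape, because the signal lies in the range of $U_\nu$.

By (4), the statistics $Z_j=\sqrt T\,Y(V_\nu b_j)$ are independent standard normal variables, independent of $y^\delta$. Define
$$e_0=\mathbf E_\delta[e\mid y^\delta],\qquad G=\sqrt T\sum_j\mathbf E_\delta[eZ_j\mid y^\delta]\,b_j .$$
By sufficiency, $G$ is a function of $(\delta,y^\delta)$ that does not depend on $f$. Bessel's inequality for the orthonormal system $1,Z_1,Z_2,\dots$ and the expansion of $S_1$ in the $Z_j$ give
$$T\,\mathbf E_\delta[e^2\mid y^\delta]\ge Te_0^2+\|G\|_q^2,\qquad\mathbf E_\delta[eS_1\mid y^\delta]=\langle G,f'_\delta\rangle_q .$$
We also have
$$J_*\|G\|_q^2=J_*\|G-\psi\|_q^2+2\langle G,f_\delta'\rangle_q-1,\qquad TJ_*e_0^2\ge2e_0(S_0+\Gamma)-\frac{(S_0+\Gamma)^2}{TJ_*}.$$
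Since $S_0+\Gamma$ is measurable with respect to $(\delta,y^\delta)$, identity (10) yields
$$\bar{\mathbf E}[TJ_*e^2]\ge1+\bar{\mathbf E}\big[J_*\|G-\psi\|_q^2\big]-\bar{\mathbf E}\frac{(S_0+\Gamma)^2}{TJ_*}.\tag{11}$$
Given $\delta$, the variable $S_0$ is centered. By (4) and (8), uniformly in $|\delta|\le a$,
$$\frac{\mathbf E_\delta S_0^2}{TJ_*}=\frac{12\|\sigma_{\nu_0}f'-\varphi\|^2+o(1)}{\nu_0^2\|f'\|^2},\qquad\frac J{J_*}=1+\frac{12\|\sigma_{\nu_0}f'\|^2+o(1)}{\nu_0^2\|f'\|^2}.$$
Multiply (11) by $\inf_\delta J/J_*$. The theorem then follows once we construct $\hat h$ such that
$$\rho_{T_+}(\hat h,f)\le\{1+o(1)\}\bar{\mathbf E}\big[J_*\|G-\psi\|_q^2\big]+C/T.\tag{12}$$

*Step 3: inversion.* Let $y$ have law $Q_{T_+,f}$, and draw $\delta$ from $\varpi$. Since $Tp_\nu\le T_+$, we can simulate $y^\delta$ by subtracting the drift $\delta\varphi/\nu_0$ and adding independent noise. We can therefore compute $G$.

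Let $\iota(h)=h/\|h\|_q^2$, with $\iota(0)=0$. Then $\iota(\psi)=f'_\delta$ and, for nonzero $g$ and $h$,
$$\|\iota(g)-\iota(h)\|_q=\frac{\|g-h\|_q}{\|g\|_q\|h\|_q}.\tag{13}$$
Let $h_1$ be the derivative of the empirical Fourier series of $y$ truncated at $T^{1/8}$. Its bias tends to zero uniformly on $\mathcal K$, and its Gaussian error has mean square $O(T^{-5/8})$. Hence there is a deterministic $\gamma_T\to0$ such that $\|\iota(h_1)-\psi\|_q\le\gamma_T$ with probability at least $1-1/T$.

Let $\tilde G$ be the projection of $G$, for $\|\cdot\|_q$, on the ball with center $\iota(h_1)$ and radius $\gamma_T$. On the preceding event, $\|\tilde G-\psi\|_q\le\min(\|G-\psi\|_q,2\gamma_T)$. By (13) and $\|\psi\|_q^2=1/J_*$, it follows that
$$\|f'\|^{-2}\|\iota(\tilde G)-f_\delta'\|^2\le\{1+o(1)\}J_*\|G-\psi\|_q^2 .$$
Finally, project $\iota(\tilde G)+\delta\varphi'/\nu_0$ on the centered $L^2$ ball of radius $\sup_{\mathcal K}\|f'\|$, and average over the simulated variables. The result is an estimator $\hat h(y)$ satisfying (12). □

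The remainder $\omega_T^2$ in Theorem 1 cannot be avoided, even when the shape is known.

**Proposition 1.** *Assume* (P2), (P3) *and* (F). *For sufficiently large $T$, every $f\in\mathcal K$ and every estimator $\hat\theta$ satisfy*
$$\sup_{\theta\in\Theta}\mathcal E_T(\hat\theta;\theta,f)\ge c\,\omega_T(f)^2 .$$

**Proof.** Use (10) with $\varphi=0$ and $[\nu_0-a,\nu_0+a]=\mathcal N$, so that $a\to\infty$. Let $K_\nu=TD_\nu/(\nu^2J(\nu))$ and
$$\Delta_\nu=TJ\operatorname{Var}_\nu\{e-S/(TJ)\}=I_T\operatorname{Var}_\nu\{\hat\theta+Y(K_\nu)\}.$$
Then
$$TJ\,\mathbf E_\nu e^2=\Delta_\nu+2\mathbf E_\nu[eS]-1+TJ(\mathbf E_\nu e)^2 .$$
The last term is at least $2\Gamma\,\mathbf E_\nu e-\Gamma^2/(TJ)$. Thus (10) gives $\sup_\theta\mathcal E_T\ge\bar{\mathbf E}\Delta_\nu-o(1/T)$.

Let $0\le h\le T^{-1/2}$. The signals at $\nu$ and $\nu+h$ are at distance $O(T^{-1/2})$, so the measure $\mathbf P_\nu\wedge\mathbf P_{\nu+h}$ has mass at least $c$. It is dominated by $\mathbf P_\nu$, under which $Y(K)$ is Gaussian with variance $\|K\|^2/T$. Hence, for a suitable real number $d$,
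$$\Delta_\nu+\Delta_{\nu+h}\ge cI_T\int\{Y(K_\nu-K_{\nu+h})-d\}^2\,d(\mathbf P_\nu\wedge\mathbf P_{\nu+h})\ge\frac{cI_T}T\|K_\nu-K_{\nu+h}\|^2 .$$
By Lemma 2, $(\nu+h)^2J(\nu+h)=\nu^2J(\nu)\{1+O(\omega_T/\nu)\}$. Therefore
$$\Delta_\nu+\Delta_{\nu+h}\ge c\|D_\nu-D_{\nu+h}\|^2-o(\omega_T^2).$$

Average this inequality over $|\nu-\nu_0|\le a/2$. For each $s\in[1/4,1/2]$, the point $\nu s$ runs over at least one period. The average of $|f'(\nu s+hs)-f'(\nu s)|^2$ is thus at least
$$\tfrac12\|f'(\cdot+hs)-f'\|^2=2\sum_k(2\pi k)^2|c_k|^2\sin^2(\pi khs).$$
The average of this expression over $h\in[0,T^{-1/2}]$ is at least $c\omega_T^2$. Since $\varpi\ge c/a$ on $[-3a/4,3a/4]$, we obtain $\bar{\mathbf E}\Delta_\nu\ge c\omega_T^2$. We conclude by (7). □

For $\mathcal F\subset\mathcal K$, define
$$\mathcal E_T^*(\mathcal F)=\inf_{\hat\theta}\sup_{\Theta\times\mathcal F}\mathcal E_T,\qquad\rho_n^*(\mathcal F)=\inf_{\hat h}\sup_{\mathcal F}\rho_n,\qquad\omega_T(\mathcal F)=\sup_{\mathcal F}\omega_T .$$

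**Corollary 1.** *Assume* (P1)–(P3) *and* (F), *and let $\mathcal F$ be any nonempty subset of $\mathcal K$.*

*(a) If $\omega_T(\mathcal F)^2+(\theta_+/T)^2=o(\rho^*_{T_+}(\mathcal F))$, then*
$$\{1-o(1)\}\rho^*_{T_+}(\mathcal F)\le\mathcal E_T^*(\mathcal F)\le\{1+o(1)\}\rho^*_{T_-}(\mathcal F).$$

*(b) If $\theta_+=O(\sqrt T)$, then, with no further condition, for large $T$,*
$$c\{\rho^*_{T_+}(\mathcal F)+\omega_T(\mathcal F)^2\}\le\mathcal E_T^*(\mathcal F)\le C\{\rho^*_{T_-}(\mathcal F)+\omega_T(\mathcal F)^2\}.$$

**Proof.** The upper bounds follow from Theorem 1, (7), (8) and $\rho^*_{T_+}\le\rho^*_{T_-}$. Theorem 2 with $\varphi=0$ gives, for every sequence $a\to0$,
$$\mathcal E_T^*\ge\{1-o(1)\}\rho^*_{T_+}-o(\theta_+^2/T^2)-C/(a^2T).$$
In case (a) we have $T\rho_{T_+}^*\to\infty$, and it suffices to let $a\to0$ slowly. In case (b), since $a$ may tend to zero arbitrarily slowly, $T(\rho^*_{T_+}/2-\mathcal E^*_T)$ is bounded above. Combine this with $\mathcal E_T^*\ge c\,\omega_T(\mathcal F)^2\ge c/T$, which follows from Proposition 1. □

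### 3.4. Achieving the lower bound

Let $\mathcal W_{\beta,L}=\{v:\sum_k|2\pi k|^{2\beta}|v_k|^2\le L\}$, where $\beta>1$, $L>0$ and the $v_k$ are the Fourier coefficients of $v$. Pinsker's theorem [12], applied to the coefficients of the derivative (see also [2]), states that
$$\inf_{\hat h}\sup_{v\in\mathcal W_{\beta,L}}\int\|\hat h-v'\|^2dQ_{n,v}\sim r_n=\frac13\Big(\frac{\beta-1}{\pi(\beta+2)n}\Big)^{\frac{2\beta-2}{2\beta+1}}\{L(2\beta+1)\}^{\frac3{2\beta+1}}.\tag{14}$$

We use a variant of the penalized blockwise Stein rule of Cavalier and Tsybakov [2]. For $j\ge1$, let $y_{(j)}$ be the part of the empirical Fourier series of $y$ with $j^2\le|k|<(j+1)^2$. This block has real dimension $d_j=4j+2$. Set
$$\hat h_n^S=\sum_{j\geq 1}\hat\lambda_j\,y_{(j)}',\qquad\hat\lambda_j=\Big(1-\frac{d_j}{n\|y_{(j)}\|^2}\Big)\mathbf 1\big\{n\|y_{(j)}\|^2>d_j(1+d_j^{-1/8})\big\},$$
with $\hat h^S_n=0$ if the series diverges in $L^2$.

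**Theorem 3.** *Assume* (P1)–(P3). *Let $\beta>1$ and $L>0$. Let $g$ have smallest period 1 and satisfy $\sum_k|k|^{2\beta}|g_k|^2<\infty$. Let $\varepsilon_T\to0$ with $\varepsilon_TT^{\beta/(2\beta+1)}\to\infty$, and put*
$$\mathcal F_T=\{g+v:\ v\in\mathcal W_{\beta,L},\ \|v\|\le\varepsilon_T\}.$$
*Then*
$$\mathcal E_T^*(\mathcal F_T)=\{1+o(1)\}\,\frac{r_T+K(g)(\theta_+/T)^2}{\|g'\|^2},\tag{15}$$
*where*
$$K(g)=12\max\Big\{\int_{-1/2}^{1/2}u^2g'(u)^2du,\ \int_0^1(u-\tfrac12)^2g'(u)^2du\Big\}.$$
*The estimator $\theta^*(\hat h^S_{T_-})$, which depends on none of $\beta$, $L$, $g$, $\varepsilon_T$, attains* (15).

The two terms in (15) are of the same order when $\theta_+\asymp T^{(\beta+2)/(2\beta+1)}$. The proof uses an oracle inequality of a standard type, which we prove for completeness.

**Lemma 1.** *For each $\eta>0$ there is $C_\eta$ such that, for all $n$, all $f\in H^1$ and all $\lambda$ that are constant on each block,*
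$$\int\|\hat h_n^S-f'\|^2dQ_{n,f}\le(1+\eta)R_n(f,\lambda)+C_\eta/n .$$

**Proof.** Rescale one block so that it reads $y=m+\xi$ with $\xi\sim N(0,d^{-1}\mathrm{Id}_d)$. Put $z=\|m\|^2$ and $t=d^{-1/8}$. Outside an event of probability $Ce^{-c\sqrt d}$, we have $|\|\xi\|^2-1|\le t^2$ and $|\langle m,\xi\rangle|\le t^2\sqrt z$. In that case $\|y\|^2=(1+z)\{1+O(t^2)\}$ and, for every $\lambda\in[0,1]$,
$$\|\lambda y-m\|^2\le(1+2t^2)\{(1-\lambda)^2z+\lambda^2\}=(1+2t^2)\Big\{\frac z{1+z}+(1+z)\Big(\lambda-\frac z{1+z}\Big)^2\Big\}.$$

Let $d$ be large. If $\hat\lambda=0$, then $z=O(t)$ and the loss equals $z$. Otherwise $z\ge t/2$ and $\hat\lambda-z/(1+z)=O(t^2)/(1+z)$. In both cases the loss is at most $(1+Ct)z/(1+z)$.

Moreover, $\|\hat\lambda y-y\|\le\sqrt2$ always holds, so the loss never exceeds $4+2\|\xi\|^2$. For every $d$, the risk is therefore at most
$$(1+Ct)\min_\lambda\{(1-\lambda)^2z+\lambda^2\}+Ce^{-c\sqrt d}.$$

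Undo the scaling, multiply by $4\pi^2(j+1)^4$ and sum over the blocks. The exponential terms contribute $O(1/n)$, and so does any fixed number of initial blocks. On block $j$, the weight $k^2$ varies by a factor at most $(1+1/j)^4$. The lemma follows. □

**Proof of Theorem 3.** Having smallest period 1 is an open condition in $L^2$, and $\beta>1$. Hence, for large $T$, the sets $\mathcal F_T$ lie in a fixed $\mathcal K$ satisfying (F). Also, $f\to g$ in $H^1$ uniformly on $\mathcal F_T$. By (3),
$$\|\sigma_\mu g'\|^2=\int_{|u|<b}u^2g'(u)^2du+\int_{b<|u|<1/2}(\tfrac12-|u|)^2g'(u)^2du .$$
This is nonincreasing in $b$ on $[0,1/4]$ and nondecreasing on $[1/4,1/2]$. Its maximum is thus $K(g)/12$, attained at all integers $\mu$ of a suitable parity.

*Upper bound.* Define $N$ by $(2\pi N)^{2\beta+1}=\pi TL(\beta+2)(2\beta+1)/(\beta-1)$. On block $j$, take $\lambda_k=1$ if $j^2\le\sqrt N$, and $\lambda_k=\{1-(j^2/N)^{\beta-1}\}_+$ otherwise. Then
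$$0\le1-\lambda_k\le(|k|/N)^{\beta-1}\mathbf 1\{|k|>\sqrt N\}.$$
Since $\sum_{|k|>\sqrt N}|k|^{2\beta}|g_k|^2\to0$, we obtain, uniformly on $\mathcal F_T$,
$$R_{T_-}(f,\lambda)\le\{1+o(1)\}\Big\{L(2\pi N)^{2-2\beta}+\frac{(2\pi N)^3}{\pi T}\int_0^1u^2(1-u^{\beta-1})^2du\Big\}=\{1+o(1)\}r_T .$$
Moreover, $\omega_T^2=O(T^{-\min(\beta-1,1)})=o(r_T)$ and $\kappa\le\{1+o(1)\}K(g)(\theta_+/T)^2/\|g'\|^2$. Lemma 1 and Theorem 1 give the upper bound.

*Lower bound.* Fix $\gamma\in(0,1)$. Let $\mathcal V$ be the set of $v\in\mathcal W_{\beta,(1-\gamma)L}$ such that $v_k=0$ for $|k|\le\gamma N$. The omitted coordinates of $v'$ can be estimated without bias, at a total cost of at most $C\gamma^3r_T$. By (14), the minimax risk for $v'$ over $\mathcal V$, with $n=T_+$, is therefore at least $\{1-C\gamma-o(1)\}r_T$.

Choose an integer $\nu_0\in[\nu_-+1,\nu_-+3]$ of the maximizing parity, so that $\nu_0\sim T/\theta_+$. Choose a fixed trigonometric polynomial $\varphi$ with $\|\sigma_{\nu_0}g'-\varphi\|\le\gamma$, and let
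$$a=\{T(r_T+\nu_0^{-2})\}^{-1/2}\log T .$$
Then $a\to0$, $(a^2T)^{-1}=o(r_T+\nu_0^{-2})$, and $a/\nu_0\le T^{-1/2}\log T=o(\varepsilon_T)$. For $v\in\mathcal V$ we also have $\|v\|=O(N^{-\beta})=o(\varepsilon_T)$. Hence $g+v-\delta\varphi/\nu_0\in\mathcal F_T$ for all $v\in\mathcal V$ and $|\delta|\le a$, once $T$ is large.

Apply Theorem 2 to $f=g+v$ and take the supremum over $\mathcal V$. This gives
$$\|g'\|^2\,\mathcal E^*_T(\mathcal F_T)\ge\{1-C\gamma-o(1)\}r_T+\{K(g)-12\gamma^2-o(1)\}\nu_0^{-2}.$$
Since $K(g)>0$ and $\gamma$ is arbitrary, (15) follows. □

*Remark 3.* Neither (P1) nor (P2) can be dropped, even at first order.

Suppose that $\theta_+\ge cT$ along a subsequence and that (P3) holds. Then $\mathcal N$ contains a fixed neighborhood of a fixed $\nu_0\ge3$. Inequality (11) is not asymptotic. Apply it with $f$ fixed, $a=T^{-1/4}$ and $\varphi$ close to $\sigma_{\nu_0}f'$. Its last term can be made arbitrarily small, whereas $J/J_*\to1+\|D^0_{\nu_0}\|^2/\|V_{\nu_0}f'\|^2>1$. The minimax excess risk over a short segment of shapes $f+t\varphi$ thus stays bounded away from zero.

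Suppose instead that $\log\nu_+\ge cT$ along a subsequence and that $\nu_+\ge2\nu_-$. Take $f(u)=\alpha\sqrt2\cos2\pi u$ with $\alpha^2<c/4$. The integers $\nu\in[\nu_+/2,\nu_+]$ give laws with pairwise Kullback–Leibler divergence $T\alpha^2$. By Fano's inequality (see [11]), for one of them $|T/\hat\theta-\nu|\ge1/2$ with probability at least $1/2$. The maximal excess risk is then at least of order $T$.

*Remark 4.* Two questions are not settled here. When $\omega_T^2$ is not negligible, Corollary 1 bounds the second-order term only up to constants. When $\theta\asymp T$, the first-order term changes by Remark 3, and we do not give the next term.

## 4. Proof of Theorem 1

### 4.1. Behavior of the deterministic part

**Lemma 2.** *Assume* (F). *If $\nu\ge3$ and $|\mu-\nu|\le\delta\le1$, then*
$$\|D_\mu-D_\nu\|\le C\omega(\delta),\qquad|J(\mu)-J(\nu)|\le C\omega(\delta)/\nu .$$

**Proof.** Write $f'=g_1+g_2$, where $g_1$ contains the frequencies $|k|\le1/\delta$. Then $\delta\|g_1'\|\le2\pi\omega(\delta)$ and $\|g_2\|\le\omega(\delta)$. Differentiating $g_1(\lambda s)$ in $\lambda$ and using (4), we get $\|U_\mu g_1-U_\nu g_1\|\le C\delta\|g_1'\|$. Also, $\|U_\mu g_2\|+\|U_\nu g_2\|\le C\|g_2\|$. This proves the first bound.

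For the second, write $J(\mu)=\mu^{-3}\int_{-\mu/2}^{\mu/2}u^2f'(u)^2du$. Changing the prefactor costs $O(\delta/\nu)$, which is $O(\omega(\delta)/\nu)$ by (7). Changing the limits costs at most $C\nu^{-1}\sup_E\int_Ef'^2$, where $E$ runs over intervals of length $\delta$. As $g_1$ has mean zero, $\|g_1\|_\infty^2\le2\|g_1\|\|g_1'\|$. Hence
$$\int_Ef'^2\le4\delta\|g_1\|\|g_1'\|+2\|g_2\|^2\le C\omega(\delta).\qquad\square$$

From now on, (P1), (P2) and (F) hold, $\eta\in(0,1]$ is fixed, and $T$ is sufficiently large. The constants $c,C$ do not depend on $\eta$.

**Lemma 3.** *Let $\mu\in\mathcal N$ and $\delta=\nu-\mu$, with $0<|\delta|\le2w$. Then*
$$\|A_\mu F-f\|\le C|\delta|\{\omega(\delta)+1/\nu\}.\tag{16}$$
*Suppose moreover that $\langle h,f'\rangle=\{1+o(1)\}\|f'\|^2$ and $\|h-f'\|^2\le\ell\|f'\|^2$, with $\ell\le2$. Then $t=\langle V_\mu h,F\rangle/(\delta\|V_\mu h\|)$ is positive and*
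$$J(\nu)/t^2\le1+(1+\eta)(\kappa+\ell)+C\omega(\delta)^2/\eta .\tag{17}$$

**Proof.** Write $\omega=\omega(\delta)$, which is $o(1)$, and $J=J(\nu)$. We have
$$F=U_\mu f+\delta\bar D,\qquad\bar D=\int_0^1D_{\mu+u\delta}\,du,$$
and $\|\bar D-D_\mu\|\le C\omega$ by Lemma 2. Since $A_\mu D_\mu=\sigma_\mu f'/\mu$, inequality (16) follows.

For $\lambda$ between $\mu$ and $\nu$, Lemma 2 gives
$$2\langle D_\mu,D_\lambda\rangle=J(\mu)+J(\lambda)-\|D_\mu-D_\lambda\|^2=2J+O(\omega^2+\omega/\nu).$$
Also, $\langle D_\mu^0,\bar D\rangle=\|D_\mu^0\|^2+O(\omega/\nu)$. With $J_0=J-\|D^0_\mu\|^2$, we deduce that
$$\langle V_\mu f',\bar D\rangle=J_0+O(\omega^2+\omega/\nu),\qquad\|V_\mu f'\|^2=J_0+O(\omega/\nu).$$
By (4) and (8), $J/J_0=1+\{1+o(1)\}\kappa$.

Now write $V_\mu h=\gamma(V_\mu f'+H)$ with $H\perp V_\mu f'$. The assumptions on $h$ and (4) give $\gamma=1+o(1)$. Since $\gamma H$ is an orthogonal projection of $V_\mu(h-f')$, we have $\|H\|^2\le\{1+o(1)\}J_0\ell$.

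As $H$ lies in the range of $V_\mu$, it is orthogonal to $D_\mu^0$, and hence to $D_\mu$. Thus $\langle H,\bar D\rangle=O(\omega\sqrt\ell)$. Using $V_\mu h\perp U_\mu f$, we arrive at
$$t=\frac{J_0+O(\omega^2+\omega/\nu+\omega\sqrt\ell)}{\{J_0+\|H\|^2+O(\omega/\nu)\}^{1/2}}>0 .$$
Since $1/\nu\le C\sqrt\kappa$, this yields
$$J/t^2\le1+\{1+o(1)\}(\kappa+\ell)+C\omega^2+C\omega\sqrt{\kappa+\ell}.$$
The last term is at most $\eta(\kappa+\ell)/2+C\omega^2/\eta$, which proves (17). □

### 4.2. Behavior of the stochastic parts

**Lemma 4.** *We have $\mathbf P(|\tilde\nu-\nu|>w)\le e^{-5\Lambda}$.*

**Proof.** Let $\hat W(\xi)=\int e^{-2i\pi\xi s}dW(s)$. On a unit interval, the supremum of $|\hat W|$ is at most its value at an endpoint plus $\int|\hat W'|$, so its mean is at most 3. By Gaussian concentration and a union bound,
$$\mathbf P\Big(\sup_{0\le\xi\le M\nu_+}|\hat W(\xi)|>\zeta\sqrt T\Big)\le(M\nu_++1)e^{-(\zeta\sqrt T-3)^2/2}\le e^{-5\Lambda}.$$
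Here we used $M\nu_+\le e^\Lambda$ and $\zeta^2T/\Lambda\ge(T/\Lambda)^{1/2}\to\infty$. We work on the complementary event.

With $\operatorname{sinc}(u)=\sin(\pi u)/(\pi u)$, we have, for $1\le k\le M$ and $\mu\in\mathcal N$,
$$\int e^{-2i\pi k\mu s}dY(s)=\sum_lc_l\operatorname{sinc}(k\mu-l\nu)+O(\zeta).$$
Say that $k$ and $l$ are matched if $|k\mu-l\nu|<\nu_-/2$. Since $\sum_l|c_l|\le C$, the unmatched terms contribute $O(\zeta)$. Since $\mu,\nu\ge\nu_-$, each index has at most one match, and a matched $l$ is positive. Put $\gamma_l(\mu)=\operatorname{sinc}^2(k\mu-l\nu)$ if $l$ is matched with some $k\in\{1,\dots,M\}$, and $\gamma_l(\mu)=0$ otherwise. Then
$$\mathrm L(\mu)=\sum_{l\ge1}|c_l|^2\gamma_l(\mu)+O(\sqrt\zeta).$$
We have $\gamma_l(\nu)=1$ for $l\le M$, and $\sum_{l>M}|c_l|^2\le C\zeta$. Hence $\mathrm L(\nu)\ge\max_{\mathcal N}\mathrm L-C\sqrt\zeta$. It follows that
$$\tilde\nu\ge\nu,\qquad\sum_{l\ge1}|c_l|^2\{1-\gamma_l(\tilde\nu)\}\le2\zeta^{1/3}.\tag{18}$$

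Each $f\in\mathcal K$ has a finite set of nonzero harmonics whose indices have greatest common divisor 1. These harmonics stay bounded below on a neighborhood of $f$. By compactness and Bézout's identity, for every $f\in\mathcal K$ there are thus integers $a_l$, $l\geq 1$, such that
$$\sum_la_l\,l=1,\qquad\sum_l|a_l|\le C,\qquad|c_l|\ge c\ \text{ whenever }a_l\ne0 .$$
For the indices with $a_l\neq0$, (18) and the bound $1-\operatorname{sinc}^2u\ge c\min(1,u^2)$ provide integers $k_l$ with $|k_l\tilde\nu-l\nu|\le C\zeta^{1/6}$. The integer $k=\sum a_lk_l$ then satisfies $|k\tilde\nu-\nu|\le C\zeta^{1/6}\le w$. Since $\tilde\nu\ge\nu\to\infty$, necessarily $k=1$. □

**Lemma 5.** *Let $\mathcal G=\{y:\|\tilde h(y)-Pf'\|\le w^{1/4}\}$. For $\mu$ as in Lemma 3, we have $\mathbf P(y_\mu\notin\mathcal G)\le T^{-2}$. For $y\in\mathcal G$, the function $h=h^\circ(y)$ satisfies the assumptions of Lemma 3 with*
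$$\ell=\ell(y)=\min\{2,\ \|\hat h(y)-f'\|^2/\|f'\|^2\}.$$

**Proof.** By (5) and (16), the mean of $\tilde h(y_\mu)-Pf'$ has norm at most $Cmw\le C\sqrt w$. Its random part has norm at most $2\pi mT_-^{-1/2}\|\xi\|$, where $\xi$ is a standard normal vector of dimension $2m+1$. Since $w\ge T^{-1/28}$ and $m\le2T^{1/56}$, the first claim follows from a Gaussian tail bound.

By compactness, $\|f'-Pf'\|=o(1)$. For $y\in\mathcal G$, we therefore have $\|\tilde h-f'\|=o(1)$ and $f'\in\mathcal C(y)$. In particular, $\|h^\circ-f'\|\le\|\hat h-f'\|$. The definition of $\mathcal C(y)$ also gives
$$\|Ph^\circ-f'\|=o(1),\qquad\|h^\circ-Ph^\circ\|\le\|f'\|+o(1).$$
Hence $\|h^\circ-f'\|^2\le2\|f'\|^2$. Finally, $\langle h^\circ-Ph^\circ,f'\rangle=\langle h^\circ-Ph^\circ,f'-Pf'\rangle=o(1)$, so that $\langle h^\circ,f'\rangle=\|f'\|^2+o(1)$. □

### 4.3. Conclusion of the proof

**Lemma 6.** *There is a random variable $X\in[0,5]$, whose law does not depend on $\mu$, with $\mathbf EX\le(1+\eta)\{\rho_{T_-}(\hat h,f)+\kappa\}$ and the following property. For $\mu$ as in Lemma 3 and $z=|\mu-\nu|\{TJ(\nu)\}^{1/2}$,*
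$$\mathbf P(\chi_\mu\text{ errs})\le\Phi(-z)+(1+\eta)\,\mathbf E\Big\{\Phi\Big(\frac{-z}{\sqrt{1+X}}\Big)-\Phi(-z)\Big\}+Ce^{-cz^2}\Big(\frac{\omega_T^2}\eta+\frac1{\nu^3}\Big)+\frac1{T^2}.$$
*In particular, this probability is at most $Ce^{-cz^2}+T^{-2}$.*

**Proof.** Put $X(y)=(1+\eta)\{\kappa+\ell(y)\}$, and let $X$ be this variable under $Q_{T_-,f}$. Define
$$G_z(y)=\Phi\big(-z/\sqrt{1+X(y)}\big)-\Phi(-z).$$
On $[0,6]$, the derivative of $u\mapsto\Phi(-z/\sqrt{1+u})$ lies between $0$ and $Ce^{-cz^2}$. In particular, $0\le G_z\le Ce^{-cz^2}$.

By (5), conditionally on $y_\mu$, the test statistic is normal with mean $\langle V_\mu h^\circ,F\rangle$ and variance $\|V_\mu h^\circ\|^2/T$. If $y_\mu\in\mathcal G$, the conditional probability of error is thus $\Phi(-zt/\sqrt{J(\nu)})$, with $t$ as in Lemma 3. Lemmas 3 and 5 give
$$\mathbf P(\chi_\mu\text{ errs})\le\Phi(-z)+\mathbf E\,G_z(y_\mu)+Ce^{-cz^2}\omega(\delta)^2/\eta+T^{-2}.\tag{19}$$
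By (7), $\omega(\delta)\le C(1+z)\omega_T$.

It remains to replace the law $Q_{T_-,A_\mu F}$ of $y_\mu$ by $Q_{T_-,f}$. Put $\epsilon=\omega_T+1/\nu$, which is $o(1)$. Let $Z$ be the log-likelihood ratio of the first law with respect to the second. Under the first law, $Z\sim N(d^2/2,d^2)$, where, by (16),
$$d=\sqrt{T_-}\,\|A_\mu F-f\|\le C(1+z)^2\epsilon .$$
Markov's inequality for $Z^4$ gives $\mathbf P(Z>\epsilon^{1/4})\le C(1+z)^{16}\epsilon^3$. Splitting according to this event,
$$\mathbf E\,G_z(y_\mu)\le\exp(\epsilon^{1/4})\int G_z\,dQ_{T_-,f}+Ce^{-cz^2}(1+z)^{16}\epsilon^3 .$$
Insert this bound in (19). For large $T$, we have $\exp(\epsilon^{1/4})\le1+\eta$ and $\epsilon^3\le C(\omega_T^2+\nu^{-3})$. The powers of $1+z$ are absorbed by decreasing $c$. This proves the lemma and completes the proof of Theorem 1. □

## References

[1] Castillo, I. (2007). Semi-parametric second-order efficient estimation of the period of a signal. *Bernoulli* **13** 910–932.

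[2] Cavalier, L. and Tsybakov, A.B. (2002). Sharp adaptation for inverse problems with random noise. *Probab. Theory Related Fields* **123** 323–354.

[3] Dalalyan, A.S. (2007). Stein shrinkage and second-order efficiency for semiparametric estimation of the shift. *Math. Methods Statist.* **16** 42–62. arXiv:math/0509230.

[4] Dalalyan, A.S., Golubev, G.K. and Tsybakov, A.B. (2006). Penalized maximum likelihood and semiparametric second-order efficiency. *Ann. Statist.* **34** 169–201.

[5] Donoho, D.L. and Johnstone, I.M. (1994). Ideal spatial adaptation by wavelet shrinkage. *Biometrika* **81** 425–455.

[6] Gill, R.D. and Levit, B.Y. (1995). Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli* **1** 59–79.

[7] Golubev, G.K. (1988). On estimating the period of a signal of unknown shape corrupted by white noise. *Problems Inform. Transmission* **24** 288–299.

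[8] Golubev, G. and Härdle, W. (2000). Second order minimax estimation in partial linear models. *Math. Methods Statist.* **9** 160–175.

[9] Hodges, J.L. and Lehmann, E.L. (1963). Estimates of location based on rank tests. *Ann. Math. Statist.* **34** 598–611.

[10] Klaassen, C.A.J. (1987). Consistent estimation of the influence function of locally asymptotically linear estimators. *Ann. Statist.* **15** 1548–1562.

[11] Ibragimov, I.A. and Has'minskii, R.Z. (1981). *Statistical Estimation: Asymptotic Theory*. New York: Springer.

[12] Pinsker, M.S. (1980). Optimal filtering of square-integrable signals in Gaussian noise. *Problems Inform. Transmission* **16** 120–133.

[13] Serra, P. (2026). A semi-parametric Bernstein–von Mises theorem at rate $n^{-3/2}$ for frequency estimation. arXiv:2611.00821.

[14] Ziv, J. and Zakai, M. (1969). Some lower bounds on signal parameter estimation. *IEEE Trans. Inform. Theory* **15** 386–391.
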